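\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\pos}[2]{\langle #1 \mid #2 \rangle}

\title{4-uniform Avoider-Enforcer and Client-Waiter games are PSPACE-complete,
and Avoider-last games of rank 3 are tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Avoider-Enforcer game, two players alternately pick the vertices of a hypergraph, and Avoider loses if she gets all the vertices of some edge. In the Client-Waiter game, Waiter repeatedly offers two vertices, Client keeps one of them, and Client wins if he gets all the vertices of some edge. Both games were known to be \PSPACE-complete on 6-uniform hypergraphs. We prove that both are \PSPACE-complete on 4-uniform hypergraphs, even of bounded maximum degree. We also solve the Avoider-Enforcer game in polynomial time on all hypergraphs of rank 3 when Avoider plays last, through a structural characterization of the outcome. Such a result was only known in the linear case. The complexity of the Avoider-Enforcer game with Avoider playing last is thus determined for every rank. For the Client-Waiter game, whose restriction to rank 3 lies in $\mathsf{P}^{\mathsf{NP}}$, it follows that \PSPACE-hardness starts exactly at rank 4 unless $\PSPACE=\mathsf{P}^{\mathsf{NP}}$.
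\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Positional games.} In a \emph{positional game} \cite{HJ}, two players share out the vertices of a hypergraph $H$. A player \emph{fills} an edge by getting all of its vertices, and a \emph{convention} specifies how vertices are handed out and what filling an edge entails. The best understood convention is \emph{Maker-Breaker}: the players alternate, Maker wants to fill an edge, and Breaker wants to stop her. We consider two other classical conventions in which the players have opposite goals.

\medskip

\textbf{Avoider-Enforcer games.} The \emph{Avoider-Enforcer} convention \cite{Lu,HKS} is the mis\`ere form of Maker-Breaker. The players alternately pick one vertex until none is left. Enforcer wins if Avoider has filled an edge, and Avoider wins otherwise. Since moving is a burden, there are no threats calling for an immediate answer, and the usual Maker-Breaker gadgets do not carry over. Galliot, Gledel and Parreau \cite{GGP} have shown that the relevant parameter is who plays \emph{last}, rather than who plays first.

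\medskip

\textbf{Client-Waiter games.} The \emph{Client-Waiter} convention is due to Beck \cite{Beck}, who called it Chooser-Picker. In each round, Waiter offers two unpicked vertices. Client takes one and Waiter gets the other. If a single vertex remains at the end, it goes to Client. Client wins if he has filled an edge, and Waiter wins otherwise.

\medskip

\textbf{Algorithmic complexity.} A hypergraph has \emph{rank} $k$ if all its edges have size at most $k$, and it is \emph{$k$-uniform} if they all have size $k$. For each convention, one would like to know the rank at which computing the winner becomes hard. For Maker-Breaker, the answer is now known. Rank 3 is tractable \cite{GGS}, while \PSPACE-completeness was obtained successively for ranks 11 \cite{Schaefer}, 6 \cite{RW}, 5 \cite{Koepke}, and finally 4 by Galliot \cite{Galliot}.

The gap is much wider for the other two conventions. The Avoider-Enforcer game was shown to be \textsf{NP}-hard by Miltzow and Stojakovi\'c \cite{MS}, then \PSPACE-complete on 6-uniform hypergraphs by Gledel and Oijid \cite{GO}. It is tractable for rank 2, and for \emph{linear} hypergraphs of rank 3 (any two edges share at most one vertex) when Avoider plays last \cite{GGP}. The remaining cases are listed as open in the conclusion of \cite{Galliot}. The Client-Waiter game was shown to be \textsf{NP}-hard in \cite{CMP}. Gledel, Oijid, Tavenas and Thomass\'e \cite{GOTT} proved that it is \PSPACE-complete on 6-uniform hypergraphs and lies in $\mathsf{P}^{\mathsf{NP}}$ for rank 3, leaving ranks 4 and 5 open.

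\medskip

\textbf{Our contribution.} We prove three results.
\begin{itemize}[noitemsep]
\item The Avoider-Enforcer game is \PSPACE-complete on 4-uniform hypergraphs, whichever player is last (Theorem~\ref{thm:AE4}).
\item When Avoider is last, the Avoider-Enforcer game is solved in polynomial time on all hypergraphs of rank 3 (Theorem~\ref{thm:AE3}).
\item The Client-Waiter game is \PSPACE-complete on 4-uniform hypergraphs (Theorem~\ref{thm:CW4}).
\end{itemize}
The first two give, for Avoider playing last, the whole dichotomy that \cite{GGS} and \cite{Galliot} together give for Maker-Breaker. We do not settle the Avoider-Enforcer game of rank 3 with Enforcer playing last.

Both reductions rest on a new gadget on seven vertices, the \emph{palette}, which behaves like a single vertex that comes with a choice among three colors. It lets us test a clause with edges of size 4. Several other ingredients are borrowed. Carrying information by pairs of vertices comes from \cite{Koepke,Galliot}. The chain that orders the moves in Section~\ref{sec:AE4} is a simplified form of the one in \cite{GO}. Section~\ref{sec:CW4} starts from the Paired SAT game of \cite{GOTT} and uses the blocks of \cite{CMP,GOTT}. The closed pairings of Section~\ref{sec:AE3} are an analogue of autarkies in satisfiability \cite{MoSp}, and we find them by propagation as in \cite{EIS}.

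Section~\ref{sec:prelim} gathers elementary lemmas. Sections~\ref{sec:AE4}, \ref{sec:AE3} and \ref{sec:CW4} prove the three results in the above order, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Hypergraphs are finite. An edge of size $k$ is a \emph{$k$-edge}, and a \emph{pair} is a set of two vertices. Let $X\subseteq V(H)$. Following \cite{GGP}, we write $H^{+X}$ and $H^{-X}$ for the hypergraphs on $V(H)\setminus X$ with
\[
E(H^{+X})=\{e\setminus X \mid e\in E(H)\},\qquad E(H^{-X})=\{e\in E(H)\mid e\cap X=\varnothing\}.
\]
We drop the braces around single vertices. If Avoider (or Client) holds $X$ and the opponent holds $Y$, then play continues on the \emph{updated hypergraph} $H^{+X-Y}$, which contains the empty edge exactly when Avoider (or Client) has filled an edge. We write $H[X]$ for the subhypergraph induced by $X$, and $H+e$ for $H$ with the edge $e$ added. We say that $H$ \emph{dominates} $G$ if $V(G)\subseteq V(H)$ and every edge of $G$ contains an edge of $H$. A \emph{pairing} of $H$ is a set of disjoint pairs such that every edge contains one of them.

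\subsection{The Avoider-Enforcer game}

We call $H$ \emph{safe} if Avoider wins on $H$ as the last player, and \emph{unsafe} otherwise. Unless stated otherwise, Avoider is last. It is therefore her turn exactly when the number of unpicked vertices is odd. The first lemma also follows from the results of \cite{GGP}.

\begin{lemma}[Monotonicity]\label{lem:mono}
Adding an isolated vertex to a hypergraph does not change whether it is safe. If $H$ dominates an unsafe hypergraph $G$, then $H$ is unsafe.
\end{lemma}

\begin{proof}
The second statement is clear when $V(G)=V(H)$, so it follows from the first. Let $G'$ be $G$ plus an isolated vertex $d$. If the winner on $G$ starts on $G'$, then that player picks $d$. Suppose that the loser on $G$ starts on $G'$. If the first move is $d$, we are back to $G$. If it is some $v\neq d$, rename $d$ as $v$ in the updated hypergraph, which then has vertex set $V(G)$. It dominates $G$ if Avoider made the move, and it is dominated by $G$ if Enforcer did. Either way, the winner on $G$ still wins.
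\end{proof}

\begin{definition}
A set $K\subseteq V(H)$ is \emph{locked} in $H$ if $H[K]^{+v}$ is unsafe for every $v\in K$.
\end{definition}

\begin{lemma}[Odd locked sets]\label{lem:odd}
A hypergraph with a locked set of odd size is unsafe. In particular, a hypergraph with an edge of size at most 1 is unsafe.
\end{lemma}

\begin{proof}
If $K$ is locked and $|K|$ is odd, then Avoider starts on $H[K]$ and all her moves lose. We conclude by Lemma~\ref{lem:mono}. A 1-edge is a locked set, and the case of the empty edge is trivial.
\end{proof}

\begin{lemma}[Forcing]\label{lem:force}
If $\{x,y\}\in E(H)$ and $H^{+x-y}$ is unsafe, then $H$ is unsafe.
\end{lemma}

\begin{proof}
Enforcer leaves $x$ and $y$ aside and follows his winning strategy for $H^{+x-y}$. If Avoider picks $x$ or $y$ in the meantime, she creates a 1-edge and loses by Lemma~\ref{lem:odd}. Otherwise, Enforcer is to move when only $x$ and $y$ remain. He picks $y$, and Avoider fills an edge by picking $x$ at the latest.
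\end{proof}

\subsection{The Client-Waiter game}

An offer \emph{splits} a set if it contains exactly one vertex of that set.

\begin{lemma}\label{lem:comb}
Suppose that $H$ has disjoint 2-edges $\pi_1,\ldots,\pi_r$, with $r\geq 0$, and an edge $e$ that has at most one vertex in each $\pi_i$ and at most one vertex outside their union. Then Client wins on $H$. In particular, he wins if there is a 1-edge, or if two distinct 2-edges intersect.
\end{lemma}

\begin{proof}
Client wins if there is a 1-edge: he takes its vertex when it is offered, or receives it at the end. Therefore, if Waiter splits an untouched $\pi_i$, he wins by taking the offered vertex of $\pi_i$. If she never does, then each $\pi_i$ is offered as a pair, no offer contains two vertices of $e$, and Client gets all of $e$.
\end{proof}

A \emph{block} \cite{CMP,GOTT} is a set of $2k$ vertices whose subsets of size $k+1$ are all edges.

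\begin{lemma}[\cite{GOTT}]\label{lem:block}
If Waiter splits a block, then Client can win.
\end{lemma}

\begin{proof}
Suppose that $j$ offers were made inside the block before it is first split. Client takes the offered vertex of the block, and afterwards he takes a vertex of the block whenever he can. He gets at least $k-j$ of the remaining $2(k-j)-1$ vertices, hence at least $k+1$ in total.
\end{proof}

\subsection{From rank 4 to 4-uniform}

The following lemma is a variant of padding arguments from \cite{GO,GOTT}.

\begin{lemma}\label{lem:pad}
Let $e\in E(H)$ with $1\leq |e|\leq 3$. Obtain $H'$ from $H$ by adding a block $B$ of six new vertices and replacing $e$ with all the sets $e\cup X$ where $X\subseteq B$ and $|X|=4-|e|$. Then $H'$ is safe if and only if $H$ is safe, and Client wins on $H'$ if and only if he wins on $H$.
\end{lemma}

\begin{proof}
It suffices that the winner on $H$ can follow a winning strategy in $V(H)$ while ensuring that Avoider, or Client, gets exactly three vertices of $B$. In the Avoider-Enforcer game, the winner answers each move in $B$ with a move in $B$. Whatever remains of $B$ once $V(H)$ is exhausted is shared equally. In the Client-Waiter game, Waiter can start by offering $B$ in three pairs. Client can assume that $B$ is never split, by Lemma~\ref{lem:block}.
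\end{proof}

\subsection{Two games on formulas}

An instance of the \emph{Conflict game} has variables $w_1,\ldots,w_n$, each belonging to Satisfier or to Falsifier, and a list of \emph{conflicts} $\{(i,\alpha),(i',\alpha')\}$ with $i\neq i'$. For $i=1,\ldots,n$, the owner of $w_i$ gives it a value $\alpha_i$. Satisfier chooses her values in $\{1,2,3\}$ and Falsifier chooses his in $\{1,2\}$. Falsifier wins if $\{(i,\alpha_i),(i',\alpha_{i'})\}$ is a conflict for some $i,i'$, and Satisfier wins otherwise.

\begin{lemma}\label{lem:conflict}
Deciding the winner of the Conflict game is \PSPACE-hard.
\end{lemma}

\begin{proof}
We apply the usual translation into binary constraints to a quantified 3-CNF formula \cite{SM}. Existential variables go to Satisfier and universal variables go to Falsifier. The value 1 means true and the other values mean false. For each clause, we append a variable of Satisfier whose value $k$ is in conflict with each value that falsifies the $k$-th literal of the clause. Satisfier can avoid all conflicts with these last variables if and only if all clauses are satisfied.
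\end{proof}

An instance of \emph{Paired SAT} is a 3-CNF formula on variables $x_1,y_1,\ldots,x_n,y_n$. In each round, Satisfier selects a new index $i$ and sets $x_i$, after which Falsifier sets $y_i$. Satisfier wins if the formula is satisfied at the end.

\begin{theorem}[\cite{GOTT}]\label{thm:paired}
Deciding the winner of Paired SAT is \PSPACE-complete.
\end{theorem}

\section{PSPACE-completeness of 4-uniform Avoider-Enforcer games}\label{sec:AE4}

\begin{theorem}\label{thm:AE4}
Deciding the winner of the Avoider-Enforcer game on a 4-uniform hypergraph is \PSPACE-complete. This holds when Avoider plays last, and also when Enforcer plays last.
\end{theorem}

Membership in \PSPACE{} is known \cite{GO}. Given an instance of the Conflict game, we build a hypergraph $H$ of rank 4 that is safe if and only if Satisfier wins.

\subsection{Idea of the construction}

The assignment $\alpha_i=\alpha$ is represented by a pair of vertices $\tau(i,\alpha)$ being filled by Avoider, so that a conflict becomes an edge of size 4. These pairs are laid out along a chain. Every final segment of the chain is locked, so Enforcer can walk down the chain and hand Avoider one of two cells at each step. This is how he sets the variables of Falsifier. When the cell he hands over is a palette, Avoider must fill one of three pairs but chooses which. This is how she sets the variables of Satisfier.

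Enforcer could try to jump ahead, so as to see Avoider's choices before making his own. She responds by shifting a pairing along the part he has skipped, after which he can no longer make her fill the pairs of the skipped variables of Falsifier.

\subsection{The gadgets and their pairings}

A \emph{palette} is a set $P=\{c,a_1,a_2,a_3,b_1,b_2,b_3\}$ with the four edges
\[
\{c,a_1,b_1\},\qquad \{c,a_2,b_2\},\qquad \{c,a_3,b_3\},\qquad \{c,a_1,a_2,a_3\}.
\]
Its \emph{signals} are the pairs $\sigma_k=\{a_k,b_k\}$ for $k\in\{1,2,3\}$. A \emph{cell} is either a palette or a set consisting of one vertex. In the latter case, the only signal of the cell is the cell itself.

Let $N=3n$. For each $j\in\{1,\ldots,N\}$ we create two cells $U_j=\{u_j\}$ and $Z_j$, all these cells being disjoint. The cell $Z_j$ is a palette if $j=3i$ and $w_i$ belongs to Satisfier, and $Z_j=\{z_j\}$ otherwise. We define the pairs $\tau(i,\alpha)$ as follows.
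\begin{itemize}[noitemsep]
\item If $w_i$ belongs to Satisfier, then $\tau(i,\alpha)$ is the signal $\sigma_\alpha$ of $Z_{3i}$.
\item If $w_i$ belongs to Falsifier, then $\tau(i,1)=\{z_{3i-2},u_{3i-1}\}$ and $\tau(i,2)=\{z_{3i-1},u_{3i}\}$.
\end{itemize}
The vertex set of $H$ is the union of the cells, and it has even size. There are three kinds of edges:
\begin{itemize}[noitemsep]
\item the \emph{palette edges}, described above;
\item the \emph{chain edges} $\sigma\cup\{u_j,u_{j+1}\}$ for each $j<N$ and each signal $\sigma$ of $Z_j$, as well as $\sigma\cup\{u_N\}$ for each signal $\sigma$ of $Z_N$;
\item the \emph{conflict edges} $\tau(i,\alpha)\cup\tau(i',\alpha')$ for each conflict $\{(i,\alpha),(i',\alpha')\}$.
\end{itemize}

The next two claims show that a palette acts as a single vertex, first from Avoider's side and then from Enforcer's.

\begin{claim}\label{cla:palA}
Let $P$ be a palette.
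\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item For each $v\in P$, the set $P\setminus\{v\}$ can be divided into three pairs so that every palette edge and every signal contains $v$ or one of these pairs.
\item For each $k$, the set $P\setminus\{b_k\}$ can be divided into three pairs so that every palette edge, and every signal other than $\sigma_k$, contains one of these pairs.
\end{enumerate}
\end{claim}

\begin{proof}
If $v=c$, take the three signals. If $\sigma_k=\{v,v'\}$, take $\{c,v'\}$ and the two signals other than $\sigma_k$. The edge $\{c,a_1,a_2,a_3\}$ then contains $v$ if $v=a_k$, and it contains the pair $\{c,a_k\}$ if $v=b_k$. The pairs obtained for $v=b_k$ also prove (b).
\end{proof}

\begin{claim}\label{cla:palE}
Let $G$ be a hypergraph containing a cell $X$, along with its edges if $X$ is a palette. If $G^{+\sigma-(X\setminus\sigma)}$ is unsafe for every signal $\sigma$ of $X$, then $G^{+v}$ is unsafe for every $v\in X$.
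\end{claim}

\begin{proof}
There is nothing to prove unless $X$ is a palette. If $\sigma_k=\{v,v'\}$, then $G^{+v}$ has the edge $\{v',c\}$, and $G^{+v+v'-c}$ dominates $G^{+\sigma_k-(X\setminus\sigma_k)}$. So $G^{+v}$ is unsafe by Lemmas~\ref{lem:mono} and~\ref{lem:force}.

Now let $v=c$. The hypergraph $G^{+c}$ has the edges $\sigma_1$, $\sigma_2$, $\sigma_3$ and $\{a_1,a_2,a_3\}$. Giving $a_1,a_2,a_3$ to Avoider and $b_1,b_2,b_3$ to Enforcer produces the empty edge, so three applications of Lemma~\ref{lem:force} show that $G^{+c}$ is unsafe.
\end{proof}

\subsection{Enforcer's strategy}

For $1\leq j\leq N+1$, let $T_j=\bigcup_{l\geq j}(U_l\cup Z_l)$. This set has even size, and $T_{N+1}=\varnothing$. For disjoint sets of vertices $A$ and $K$, we write
\[
\pos{A}{K}=H[A\cup K]^{+A}.
\]
This is the position in which Avoider holds $A$ and the unpicked vertices are those of $K$.

\begin{claim}\label{cla:step}
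Suppose that $T_{j+1}$ is locked in $H$. Let $X\in\{U_j,Z_j\}$, and let $A$ be disjoint from $X\cup T_{j+1}$. If $\pos{A\cup\sigma}{T_{j+1}}$ is unsafe for every signal $\sigma$ of $X$, then $\pos{A}{X\cup T_{j+1}}$ is unsafe.
\end{claim}

\begin{proof}
The hypergraph $G=\pos{A}{X\cup T_{j+1}}$ has an odd number of vertices, so Avoider starts. If $v\in T_{j+1}$, then $G^{+v}$ dominates $H[T_{j+1}]^{+v}$, which is unsafe. If $v\in X$, then $G^{+v}$ is unsafe by Claim~\ref{cla:palE}, because $G^{+\sigma-(X\setminus\sigma)}=\pos{A\cup\sigma}{T_{j+1}}$.
\end{proof}

\begin{claim}\label{cla:tails}
Every set $T_j$ is locked in $H$.
\end{claim}

\begin{proof}
We use downward induction, the case $j=N+1$ being vacuous. Let $j\leq N$ and $v\in T_j$. If $v\in T_{j+1}$, then $H[T_j]^{+v}$ is unsafe by the induction hypothesis and Lemma~\ref{lem:mono}.

For each signal $\sigma$ of $Z_j$, a chain edge leaves an edge of size at most 1 in $\pos{\sigma\cup U_j}{T_{j+1}}$, so this hypergraph is unsafe. Claim~\ref{cla:step} with $X=Z_j$ shows that $\pos{U_j}{Z_j\cup T_{j+1}}$ is unsafe, which settles the case $v=u_j$. Claim~\ref{cla:step} with $X=U_j$ shows that $\pos{\sigma}{U_j\cup T_{j+1}}$ is unsafe for each signal $\sigma$ of $Z_j$. Claim~\ref{cla:palE}, applied to $H[T_j]$, then settles the case $v\in Z_j$.
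\end{proof}

\begin{claim}\label{cla:enforcer}
If Falsifier wins the Conflict game, then $H$ is unsafe.
\end{claim}

\begin{proof}
We prove the following by downward induction on $i$, the claim being the case $i=0$, $A=\varnothing$.
\begin{quote}
Suppose that Falsifier wins from the position $(\alpha_1,\ldots,\alpha_i)$. If $A$ is disjoint from $T_{3i+1}$ and contains $\tau(1,\alpha_1),\ldots,\tau(i,\alpha_i)$, then $\pos{A}{T_{3i+1}}$ is unsafe.
\end{quote}
For $i=n$, the set $A$ contains a conflict edge. Assume that the statement holds for $i$, and consider $(\alpha_1,\ldots,\alpha_{i-1})$ and $A$ as in the statement for $i-1$. We select one cell for each of the indices $3i-2$, $3i-1$ and $3i$:
\begin{itemize}[noitemsep]
\item $Z_{3i-2},Z_{3i-1},Z_{3i}$ if $w_i$ belongs to Satisfier;
\item $Z_{3i-2},U_{3i-1},U_{3i}$ if $w_i$ belongs to Falsifier and 1 is a winning value for him;
\item $Z_{3i-2},Z_{3i-1},U_{3i}$ otherwise.
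\end{itemize}
Let $A'$ be obtained from $A$ by adding any one signal of each selected cell. Then $A'$ contains $\tau(i,\alpha_i)$ for some value $\alpha_i$ after which Falsifier still wins, so $\pos{A'}{T_{3i+1}}$ is unsafe. We now apply Claim~\ref{cla:step} to the selected cells for $j=3i$, $3i-1$ and $3i-2$ in turn, noting that $\pos{B}{T_j}$ dominates $\pos{B}{X\cup T_{j+1}}$ for any $B$ disjoint from $T_j$. This shows that $\pos{A}{T_{3i-2}}$ is unsafe.
\end{proof}

\subsection{Avoider's strategy}

\begin{claim}\label{cla:avoider}
If Satisfier wins the Conflict game, then $H$ is safe.
\end{claim}

\begin{proof}
Enforcer starts, since $|V(H)|$ is even. Avoider builds a play $\alpha_1,\ldots,\alpha_n$ of the Conflict game as she goes.

\medskip
\emph{Playing with cells.} A player \emph{takes} a cell by being the first to pick one of its vertices. Avoider takes a palette $Z_{3i}$ by picking its vertex $b_{\alpha_i}$, and we will make sure that $\alpha_i$ is defined by then. Once a palette has been taken, she divides its six other vertices into pairs, using Claim~\ref{cla:palA}(a) if Enforcer took it and Claim~\ref{cla:palA}(b) if she did. Whenever Enforcer picks a vertex of one of these pairs, she picks the other.

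As a result, she fills no palette edge, and no signal of a cell taken by Enforcer. The only signal of a palette $Z_{3i}$ that she may fill is $\tau(i,\alpha_i)$. Leaving these exchanges aside, the players alternately take the $2N$ cells, starting with Enforcer.

\medskip
\emph{The front.} Avoider maintains an index $f$, initially 1. Before each move of Enforcer, all cells of index at least $f$ are untaken, and the untaken cells of index less than $f$ are matched two by two. If Enforcer takes a cell of index less than $f$, she takes the cell matched with it. If he takes a cell of index $j\geq f$, we speak of a \emph{front round}, and she responds as follows.
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item If he takes $Z_j$, she takes $U_f$ and matches $Z_l$ with $U_{l+1}$ for $f\leq l<j$.
\item If he takes $U_j$ and $j=f$, she takes $Z_f$.
\item If he takes $U_j$ and $j>f$, she takes $U_f$, matches $Z_l$ with $U_{l+1}$ for $f\leq l<j-1$, and matches $Z_{j-1}$ with $Z_j$.
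\end{enumerate}
She then replaces $f$ with $j+1$, and the invariant holds again. We say that this round \emph{passes} the indices from $f$ to $j$. Every index is passed exactly once. By inspection of the rules, when $l$ is passed, one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $Z_l$ is matched with $U_{l+1}$;
\item Enforcer has just taken $Z_l$ or $U_{l+1}$;
\item Enforcer has just taken $U_l$, and $l$ is the last index passed in this round.
\end{enumerate}
In each case, Enforcer ends up with one of $U_l$, $Z_l$, $U_{l+1}$. Hence Avoider fills no chain edge.

\medskip
\emph{The values.} Call an index $l<N$ \emph{open} if Enforcer takes $U_l$ in a front round and Avoider takes $U_{l+1}$ in a front round. Two consecutive indices cannot both be open. Moreover, whether $l$ is open is known as soon as Enforcer has made his move in the round that passes $l+1$.

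In the round that passes $3i$, before making her move, Avoider defines $\alpha_i$. If this concerns several indices $i$, she treats them in increasing order. If $w_i$ belongs to Satisfier, she follows Satisfier's winning strategy. If $w_i$ belongs to Falsifier, she sets $\alpha_i=2$ if $3i-1$ is open and $\alpha_i=1$ otherwise. She never takes $Z_{3i}$ before that round, so $\alpha_i$ is defined in time. The resulting play is won by Satisfier.

\medskip
\emph{The conflict edges.} Suppose that Avoider fills $\{z_l,u_{l+1}\}$. Then (i) and (ii) fail for $l$, so (iii) holds, and the next front round has $f=l+1$. Under each of the three rules, $U_f$ is taken during the round. Since it belongs to Avoider, the index $l$ is open.

Let $w_i$ be a variable of Falsifier. If Avoider fills $\tau(i,2)$, then $3i-1$ is open and $\alpha_i=2$. If she fills $\tau(i,1)$, then $3i-2$ is open, so $3i-1$ is not, and $\alpha_i=1$. Thus, for every variable $w_i$ of either player, she can only fill $\tau(i,\alpha)$ for $\alpha=\alpha_i$. Since these values create no conflict, she fills no conflict edge.
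\end{proof}

\subsection{Concluding statements}

By Claims~\ref{cla:enforcer} and~\ref{cla:avoider}, $H$ is safe if and only if Satisfier wins. Applying Lemma~\ref{lem:pad} to each edge of size less than 4, we get in polynomial time a 4-uniform hypergraph $H'$ with the same property and an even number of vertices. With Lemma~\ref{lem:conflict}, this proves Theorem~\ref{thm:AE4} when Avoider is last.

For the other case, let $F$ be the complete 4-uniform hypergraph on seven new vertices. Consider the game on $H'\cup F$ with Enforcer last, and hence also first. We check that Avoider wins it if and only if $H'$ is safe. This is an instance of the results of \cite{GGP} on disjoint unions.

Suppose that $H'$ is unsafe. Enforcer starts in $H'$, where he follows a winning strategy, and then always replies in the part where Avoider has just played. At each of her turns, both parts have an odd number of unpicked vertices, so she is the first to exhaust one of them. At that point she has lost the game on $H'$ or picked four vertices of $F$.

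Suppose that $H'$ is safe, and set a vertex of $F$ aside. The rest is safe, since Avoider can always reply in the part where Enforcer has just played, getting three vertices of $F$. She follows this strategy. Whenever Enforcer picks the vertex set aside and the game is not over, she pretends that he has picked some other unpicked vertex, and sets that one aside instead. She thus fills no edge. This completes the proof of Theorem~\ref{thm:AE4}.

\begin{remark}\label{rem:degree}
The theorem holds for hypergraphs of bounded maximum degree. In a quantified formula, one may replace the occurrences of a variable with new existential variables, quantified last and tied to it by a path of equivalences. Each variable then occurs a bounded number of times, and all degrees in our construction are bounded.
\end{remark}

\section{Tractability of Avoider-Enforcer games of rank 3 with Avoider last}\label{sec:AE3}

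\begin{definition}
A \emph{closed pairing} of $H$ is a nonempty set $\Pi$ of disjoint pairs such that every edge meeting $\bigcup\Pi$ contains a pair of $\Pi$. A \emph{core} is a hypergraph with no isolated vertex and no closed pairing. A \emph{core of $H$} is any induced subhypergraph obtained by repeatedly deleting an isolated vertex, or the vertices of a closed pairing, until this is no longer possible.
\end{definition}

\begin{theorem}\label{thm:AE3}
Let $H$ be a hypergraph of rank 3 without the empty edge, and let $C$ be a core of $H$. Avoider wins on $H$ as the last player if and only if every connected component $F$ of $C$ satisfies the following:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $|V(F)|$ is even;
\item $F^{-z}$ admits a pairing for every $z\in V(F)$.
\end{enumerate}
These conditions can be checked in polynomial time.
\end{theorem}

Avoider may win even though there is no pairing. For instance, the hypergraph with edges $\{1,2,3\}$, $\{1,4,5\}$, $\{2,4,6\}$ and $\{3,5,6\}$ is a core that satisfies (a) and (b).

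\subsection{Idea of the proof}

In a safe hypergraph, all locked sets have even size. We grow a locked set two vertices at a time. An edge that does not fit with the pairs added so far would let us add a single vertex instead, which is impossible. Starting from a 2-edge, this process yields a closed pairing, from which we deduce that cores are locked. Starting from a core, it shows that a safe connected core contains no nonempty core on fewer vertices.

\subsection{Computing a core}

\begin{claim}\label{cla:core}
Let $H$ have rank 3 and no empty edge. A core of $H$ can be computed in polynomial time. Any core $C$ of $H$ is safe if and only if $H$ is safe, and it has no vertex if and only if $H$ admits a pairing.
\end{claim}

\begin{proof}
To look for a closed pairing containing a given pair $\pi$, start from $\Pi=\{\pi\}$. As long as some edge $e$ meets $\bigcup\Pi$ and contains no pair of $\Pi$, add $e\setminus\bigcup\Pi$ to $\Pi$ if this set is a pair, and give up otherwise. Since $|e\setminus\bigcup\Pi|\leq 2$, a closed pairing containing $\pi$ must contain every pair we add, and none exists if we give up. Trying all pairs $\pi$ gives the algorithm.

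Let $\Pi$ be a closed pairing. If $H^{-\bigcup\Pi}$ is unsafe, then so is $H$ by Lemma~\ref{lem:mono}. If it is safe, Avoider follows her strategy there, and answers each move in a pair of $\Pi$ by picking the other vertex of that pair. She wins on $H$. Isolated vertices are handled by Lemma~\ref{lem:mono}.

If $C$ has no vertex, the closed pairings that were deleted form a pairing of $H$. If $C$ has a vertex, then it has an edge. Given a pairing of $H$, its pairs contained in $V(C)$ would form a closed pairing of $C$, which is impossible.
\end{proof}

\subsection{Growing a locked set}

\begin{claim}\label{cla:ear}
Let $H$ be safe, and let $K$ be locked in $H$.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item No 2-edge has exactly one vertex in $K$.
\item If a 3-edge $\{t,x,y\}$ meets $K$ in $t$ only, then $K\cup\{x,y\}$ is locked.
\item If a 3-edge $\{x,y,w\}$ meets $K$ in $\{x,y\}$, then $H[K]+\{x,y\}$ is safe.
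\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:odd}, $|K|$ is even and no set $K\cup\{w\}$ with $w\notin K$ is locked. By Lemma~\ref{lem:mono}, a superset of $K$ is locked as soon as the defining condition holds at its new vertices. So $H[K\cup\{w\}]^{+w}$ is safe for all $w\notin K$. It therefore has no 1-edge, which gives (i). In the situation of (iii), it dominates $H[K]+\{x,y\}$, which is therefore safe.

For (ii), the hypergraph $G=H[K\cup\{x,y\}]^{+x}$ has the edge $\{t,y\}$, and $G^{+t-y}$ dominates the unsafe hypergraph $H[K]^{+t}$. So $G$ is unsafe by Lemma~\ref{lem:force}. The same argument applies to $y$.
\end{proof}

\begin{claim}\label{cla:grow}
Let $H$ be safe and of rank 3, and let $K$ be locked in $H$. There is a possibly empty set $\Pi$ of disjoint pairs, all disjoint from $K$, such that every edge $e$ meeting $K\cup\bigcup\Pi$ satisfies one of the following:
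\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $e$ contains a pair of $\Pi$;
\item $e\subseteq K$;
\item $e\cap K$ is a pair $\{x,y\}$, and $H[K]+\{x,y\}$ is safe.
\end{enumerate}
\end{claim}

\begin{proof}
Let $K_0=K$. As long as some 3-edge has exactly one vertex in $K_{i-1}$, let $\pi_i$ consist of its two other vertices and let $K_i=K_{i-1}\cup\pi_i$. Let $\Pi=\{\pi_1,\ldots,\pi_m\}$ be the set of pairs obtained. All the sets $K_i$ are locked, by Claim~\ref{cla:ear}(ii).

Let $e$ be an edge that meets $K_m$ and satisfies neither (1) nor (2). There is an index $r$ such that $e$ has exactly one vertex outside $K_r$. Indeed, if $e\not\subseteq K_m$, then $r=m$ works because the process has stopped. Otherwise, let $\pi_{r+1}$ be the last pair that meets $e$. It contains only one vertex of $e$, since (1) fails.

As $H$ is safe, $|e|\geq 2$. By Claim~\ref{cla:ear}(i), $e$ is a 3-edge, so $e\cap K_r$ is a pair $\{x,y\}$. By Claim~\ref{cla:ear}(iii), the hypergraph $G=H[K_r]+\{x,y\}$ is safe.

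Suppose that $\{x,y\}\not\subseteq K$, and let $\pi_{s+1}$ be the last pair that meets $\{x,y\}$. It contains only one of $x$ and $y$, again since (1) fails. Then $K_s$ is locked in $G$ and contains exactly one vertex of the 2-edge $\{x,y\}$. This contradicts Claim~\ref{cla:ear}(i) applied to $G$. Hence $e\cap K=\{x,y\}$, and $H[K]+\{x,y\}$ is safe because $G$ dominates it.
\end{proof}

\begin{claim}\label{cla:token}
In a safe hypergraph of rank 3, every 2-edge belongs to a closed pairing.
\end{claim}

\begin{proof}
A 2-edge $K$ is locked, since picking either of its vertices leaves a 1-edge. Apply Claim~\ref{cla:grow} to $K$. There is no 1-edge, so every edge satisfying (2) or (3) contains $K$. Thus $\Pi\cup\{K\}$ is a closed pairing.
\end{proof}

\begin{claim}\label{cla:corelocked}
Let $C$ be a core of rank 3. Then $C+\{x,y\}$ is unsafe for all distinct $x,y\in V(C)$, and $V(C)$ is locked in $C$.
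\end{claim}

\begin{proof}
If $C+\{x,y\}$ were safe, it would have a closed pairing by Claim~\ref{cla:token}, and this would also be a closed pairing of $C$.

Let $v\in V(C)$, and suppose that $C^{+v}$ is safe. Since $v$ is not isolated, $C^{+v}$ has an edge of size at most 2, which is a 2-edge by Lemma~\ref{lem:odd}. So $C^{+v}$ has a closed pairing $\Pi$. If an edge $e$ of $C$ meets $\bigcup\Pi$, then so does $e\setminus\{v\}$, which therefore contains a pair of $\Pi$. Hence $\Pi$ is a closed pairing of $C$, a contradiction.
\end{proof}

\subsection{Concluding statements}

\begin{proof}[Proof of Theorem~\ref{thm:AE3}]
By Claim~\ref{cla:core}, we can compute $C$ and check (a) and (b) in polynomial time, and $H$ is safe if and only if $C$ is.

Suppose that (a) and (b) hold. Then Enforcer starts on $C$, and Avoider always replies in the component where he has just played. Let $z$ be his first move in a component $F$. The hypergraph $F^{-z}$ has a pairing and an odd number of vertices, so the pairing misses some vertex. Avoider picks such a vertex and pairs up the other missed vertices arbitrarily. From then on, she answers each move in $F$ by picking the other vertex of the same pair. Every edge of $F$ contains $z$ or a pair, so she wins.

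Conversely, suppose that $C$ is safe, and let $F$ be a component of $C$. Then $F$ is a safe core. By Claim~\ref{cla:corelocked} and Lemma~\ref{lem:odd}, $|V(F)|$ is even. Suppose that $F^{-z}$ has no pairing for some $z$. By Claim~\ref{cla:core}, $F^{-z}$ has a core $F[K]$ with $K\neq\varnothing$ and $z\notin K$.

By Claim~\ref{cla:corelocked}, $K$ is locked in $F$. We apply Claim~\ref{cla:grow} to $F$ and $K$, and note that alternative (3) is excluded by Claim~\ref{cla:corelocked}. Every edge meeting $\bigcup\Pi$ thus contains a pair of $\Pi$. Since $F$ has no closed pairing, $\Pi$ is empty. So every edge meeting $K$ is contained in $K$, which contradicts the connectivity of $F$.
\end{proof}

\section{PSPACE-completeness of 4-uniform Client-Waiter games}\label{sec:CW4}

\begin{theorem}\label{thm:CW4}
Deciding the winner of the Client-Waiter game on a 4-uniform hypergraph is \PSPACE-complete.
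\end{theorem}

Membership in \PSPACE{} is known \cite{GOTT}. We reduce from Paired SAT, with Waiter in the role of Satisfier. Truth values are denoted by 0 and 1, and each clause is assumed to list exactly three literals, possibly with repetitions. We build a hypergraph $H$ from disjoint gadgets.
\begin{itemize}
\item For each index $i$, there is a block $Q_i=\{q_0,q_1,q_2,q_3\}$, whose subsets of size 3 are thus edges. For $\alpha,\beta\in\{0,1\}$, let $\tau_i(\alpha,\beta)=\{q_{\alpha+2\beta},q_{\alpha+2\beta+1}\}$, with subscripts taken modulo 4. For each $\alpha$, the set $M_\alpha=\{\tau_i(\alpha,0),\tau_i(\alpha,1)\}$ is a partition of $Q_i$, and $M_0\cap M_1=\varnothing$.
\item For each clause, there is a \emph{clause gadget} consisting of a palette, one more vertex $o$, and the three additional edges $\sigma_k\cup\{o\}$.
\item Whenever the $k$-th literal of a clause involves $x_i$ or $y_i$ and is false for $(x_i,y_i)=(\alpha,\beta)$, there is a \emph{conflict edge} $\sigma_k\cup\tau_i(\alpha,\beta)$, where $\sigma_k$ is taken in the gadget of that clause.
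\end{itemize}
The number of vertices is even, so every vertex is eventually offered.

\begin{claim}\label{cla:waiter}
If Satisfier wins, then Waiter wins on $H$.
\end{claim}

\begin{proof}
Waiter simulates Paired SAT. When Satisfier's strategy sets $x_i=\alpha$, she offers the two pairs of $M_{1-\alpha}$. Client gets two vertices of $Q_i$, which do not form a pair of $M_{1-\alpha}$. If they form $\tau_i(\alpha,\beta)$, she sets $y_i=\beta$. Otherwise she sets $y_i=0$. The final assignment satisfies the formula.

For each clause, she then selects a true literal, say the $k$-th one. She offers $\{o,b_k\}$ and the three pairs $\{c,a_k\}$ and $\sigma_l$, $l\neq k$, from Claim~\ref{cla:palA}(b). Client fills no edge of the clause gadget, and no signal other than possibly $\sigma_k$. Since he fills $\tau_i(\alpha,\beta)$ only if $(x_i,y_i)=(\alpha,\beta)$, he fills no conflict edge either.
\end{proof}

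\begin{claim}\label{cla:client}
If Falsifier wins, then Client wins on $H$.
\end{claim}

\begin{proof}
Call a clause gadget \emph{undecided} if $c$ and $o$ are unpicked and each $\sigma_k$ is either untouched or has been offered as a pair, with Client taking $a_k$. Initially, all clause gadgets are undecided.

We first list offers that let Client win outright. This is the case if Waiter splits a block $Q_i$, by Lemma~\ref{lem:block}. It is also the case if she splits a 2-edge of the updated hypergraph, since Client can then create a 1-edge. Next, suppose that the offer meets an undecided gadget, and let $I$ be the set of indices $k$ for which $\sigma_k$ is untouched.
\begin{itemize}
\item Suppose that the offer splits $\sigma_k=\{v,v'\}$ at $v$ and contains neither $c$ nor $o$. Client takes $v$, which creates the 2-edges $\{v',c\}$ and $\{v',o\}$. He wins by Lemma~\ref{lem:comb}.
\item Suppose that the offer contains no vertex of any $\sigma_k$. Client takes $c$ if it is offered, and $o$ otherwise. The pairs $\sigma_k$ with $k\in I$ become 2-edges. The edge $\{c,a_1,a_2,a_3\}$ becomes $\{a_k\mid k\in I\}$ in the first case and $\{c\}\cup\{a_k\mid k\in I\}$ in the second. He wins by Lemma~\ref{lem:comb}.
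\end{itemize}
We may assume that Waiter makes none of these offers. Client plays as follows.

\medskip
\emph{Clause gadgets.} An offer that meets an undecided gadget now lies inside it. If the offer is $\sigma_k$, Client takes $a_k$ and the gadget stays undecided. Otherwise, it consists of a vertex $v$ of some $\sigma_k=\{v,v'\}$ and one of $c$ and $o$. Client takes $v$. Then $v'$ forms a 2-edge with the remaining one of $c$ and $o$. This 2-edge must later be offered as a pair, and Client takes $v'$. Since $c$ is eventually offered, Client fills a signal in every clause gadget.

\medskip
\emph{Blocks.} When Waiter makes her first offer inside $Q_i$, Client chooses $\alpha$ such that the offer is not in $M_\alpha$. He considers that Satisfier has selected $i$ and set $x_i=\alpha$, and he obtains a value $\beta$ for $y_i$ from Falsifier's winning strategy. The offer contains exactly one vertex of $\tau_i(\alpha,\beta)$, which he takes. He takes the other one when the rest of $Q_i$ is offered.

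\medskip
Each offer mentioned in these rules lies inside a single gadget, so the rules never compete. On any other offer, Client plays arbitrarily. At the end, some clause is false. Client has filled one of its signals $\sigma_k$, as well as the pair $\tau_i(\alpha,\beta)$ that makes its $k$-th literal false. He has therefore filled a conflict edge.
\end{proof}

Claims~\ref{cla:waiter} and~\ref{cla:client}, together with Theorem~\ref{thm:paired} and Lemma~\ref{lem:pad}, prove Theorem~\ref{thm:CW4}.

\begin{remark}
Here too, the maximum degree can be bounded. The reduction of \cite{GOTT} from quantified formulas to Paired SAT adds a bounded number of occurrences of each variable, so the argument of Remark~\ref{rem:degree} applies.
\end{remark}

\section{Conclusion}\label{sec:concl}

With Avoider playing last, the Avoider-Enforcer game is tractable up to rank 3 and \PSPACE-complete from rank 4 onwards, exactly like the Maker-Breaker game. The Client-Waiter game is also \PSPACE-complete from rank 4 onwards, and this is optimal unless $\PSPACE=\mathsf{P}^{\mathsf{NP}}$.

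The one remaining Avoider-Enforcer case is rank 3 with Enforcer playing last. Avoider wins that game on $H$ if some $H^{-y}$ is safe, and she loses if $H$ contains two vertex-disjoint unsafe subhypergraphs \cite{GGP}. Theorem~\ref{thm:AE3} makes the first condition checkable in polynomial time, but there are hypergraphs that satisfy neither condition. Our method does not apply directly, because Lemma~\ref{lem:force} relies on Avoider being last.

For the Client-Waiter game of rank 3, it remains to decide whether $\mathsf{P}^{\mathsf{NP}}$ can be improved to $\mathsf{P}$. By \cite{GOTT}, this amounts to detecting a structure called a tadpole in polynomial time. Finally, our hard instances contain many edges that share two or three vertices, and it would be interesting to know whether either game remains hard on linear hypergraphs of rank 4.

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck. Positional games and the second moment method. \emph{Combinatorica} 22(2):169--216, 2002.

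\bibitem{CMP} A. Csernenszky, R. Martin and A. Pluh\'ar. On the complexity of Chooser-Picker positional games. \emph{Integers}, 2011.

\bibitem{EIS} S. Even, A. Itai and A. Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.} 5(4):691--703, 1976.

\bibitem{Galliot} F. Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem{GGP} F. Galliot, V. Gledel and A. Parreau. The Avoider-Enforcer game on hypergraphs of rank 3. arXiv:2503.21672, 2025.

\bibitem{GGS} F. Galliot, S. Gravier and I. Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem{GO} V. Gledel and N. Oijid. Avoidance games are PSPACE-complete. \emph{STACS 2023}, LIPIcs 254, article 34.

\bibitem{GOTT} V. Gledel, N. Oijid, S. Tavenas and S. Thomass\'e. On the complexity of Client-Waiter and Waiter-Client games. \emph{ICALP 2025}, LIPIcs 334, article 89. arXiv:2407.06777.

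\bibitem{HJ} A. W. Hales and R. I. Jewett. Regularity and positional games. \emph{Trans. Amer. Math. Soc.} 106:222--229, 1963.

\bibitem{HKS} D. Hefetz, M. Krivelevich and T. Szab\'o. Avoider-Enforcer games. \emph{J. Combin. Theory Ser. A} 114(5):840--853, 2007.

\bibitem{Koepke} F. O. Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. \emph{Electron. J. Combin.} 32(4), 2025.

\bibitem{Lu} X. Lu. A matching game. \emph{Discrete Math.} 94:199--207, 1991.

\bibitem{MS} T. Miltzow and M. Stojakovi\'c. Avoider-Enforcer game is NP-hard. Preprint, 2022.

\bibitem{MoSp} B. Monien and E. Speckenmeyer. Solving satisfiability in less than $2^n$ steps. \emph{Discrete Appl. Math.} 10:287--295, 1985.

\bibitem{RW} M. L. Rahman and T. Watson. 6-uniform Maker-Breaker game is PSPACE-complete. \emph{Combinatorica} 43(3):595--612, 2023.

\bibitem{Schaefer} T. J. Schaefer. On the complexity of some two-person perfect-information games. \emph{J. Comput. Syst. Sci.} 16(2):185--225, 1978.

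\bibitem{SM} L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. \emph{STOC 1973}, pages 1--9.

\end{thebibliography}

\end{document}
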